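\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Cutoff for Hyperoctahedral Riffle-Shuffles,\\ and What Their Eigenvalues Do Not Determine}
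\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study riffle-shuffles in which the deck is cut multinomially, prescribed piles are rotated or flipped, and the orientation of every card is recorded. Pang found their eigenvalues. We prove that all these shuffles have total variation cutoff, for any finite abelian group of orientations and any sequence of cuts whose mixing time diverges. Outside one explicit region of parameters we locate the cutoff, and find a phase transition of Kesten--Stigum type. Inside that region no formula in terms of eigenvalues can exist: we give two shuffles with the same characteristic polynomial for every deck size, whose cutoff times differ by a constant factor.
\end{abstract}

\section{Introduction}

Many card shuffles are Markov chains driven by the product and coproduct of a graded Hopf algebra \cite{DPR,Pan18}. This description gives their eigenvalues, and the question behind such calculations is how many shuffles are needed to mix $n$ cards. For the riffle-shuffle with $a$ equal piles, Bayer and Diaconis \cite{BD} showed that the distance to uniformity falls abruptly from 1 to 0 after $\frac32\log_a n$ steps. Such a fall is called a \emph{cutoff}. For unequal pile probabilities $p_1,\dots,p_a$, Lalley \cite{Lal} conjectured the cutoff time and Sellke \cite{Sel} proved it. The answer depends only on the power sums $\sum_j p_j^r$, which are eigenvalues of the shuffle. The paper \cite{SSW} extends it to general laws for the pile sizes. We call these unsigned shuffles ``type A''.

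Pang \cite{Pan22} introduced the hyperoctahedral descent operators, whose chains rotate or flip some of the piles before interleaving them. That paper finds all their eigenvalues, but no mixing times. When the piles are equal and alternate piles are flipped, repeated shuffles have a closed formula that permits a sharp analysis \cite{BD,BB}. Cutoff is also known for coloured top-to-random shuffles \cite{NSS,Fen}, and for shelf shuffles, where packets are reversed but orientations are not recorded \cite{DFH,CO,Tri}. We know of no cutoff theorem for oriented riffle-shuffles with unequal piles, or with a general pattern of turned piles. The difficulty is that the orientations after many shuffles are samples from a self-similar sequence. (If one of two equal piles is rotated, it is the Thue--Morse sequence.) Two independent decks can then correlate with either sign, so counting their coincidences, as in \cite{Sel}, no longer suffices.

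The present paper treats every multinomial cut, with any pattern of rotations and flips. Orientations may lie in any finite abelian group, which includes the cyclic generalisation suggested in \cite{Pan22}. Let $\mu$ be the largest modulus of a non-trivial eigenvalue for the orientation of one card. Our main results are
\begin{itemize}
\item Theorem \ref{thm:cutoff}, that every sequence of these shuffles has cutoff as soon as its mixing time diverges, even if the cut changes with $n$;
\item Theorem \ref{thm:time} and Corollary \ref{cor:time}, which locate the cutoff for a fixed cut outside one explicit region, and bound it inside. The orientations cost nothing to leading order if $\mu^2\le\sum_jp_j^2$. For $a$ equal piles the cutoff is at
\[
\max\left\{\frac{3}{2\log a},\ \frac1{2\log a}+\frac1{2\log(1/\mu)}\right\}\log n;
\]
\item Theorem \ref{thm:iso}, that in the remaining region a mere reordering of the piles can move the cutoff by a constant factor, while preserving all eigenvalues and their multiplicities. So the spectral description of the cutoff time in type A has no hyperoctahedral analogue in general.
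\end{itemize}
The change of behaviour for equal piles occurs at $a\mu^2=1$, the Kesten--Stigum threshold of the $a$-ary tree \cite{KS}. We do not treat non-multinomial cuts. In the remaining region we prove cutoff, but not that the cutoff time divided by $\log n$ converges.

Several ideas are borrowed. The geometric model is from \cite{BD,Lal}. The role of the scale $\sqrt n$ is Lalley's ``cold spot'' phenomenon. The use of a truncated second moment, controlled by restarting an exploration of two independent decks, is from \cite{Sel}; see also \cite{MP}. Our stopping-time iterations follow the pattern of John and Nirenberg \cite{JN}.

Section \ref{sec:model} defines the shuffles. Section \ref{sec:cutoff} proves cutoff without computing the mixing time, and Section \ref{sec:time} then computes it. Section \ref{sec:iso} constructs the two isospectral shuffles.

\section{Hyperoctahedral Riffle-Shuffles}\label{sec:model}

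\subsection{The Shuffles and Their Eigenvalues}

Fix a non-trivial finite abelian group $\Gamma$ of \emph{orientations}, and a homomorphism $\chi:\Gamma\to\{\pm1\}$.

\begin{defn}
A \emph{cut} is a list $(p_1,g_1),\dots,(p_a,g_a)$, where $a\ge2$, $p_j>0$, $\sum_jp_j=1$ and $g_j\in\Gamma$. It defines the following shuffle of $n$ distinct oriented cards.
\begin{enumerate}
\item Split the deck, from the top, into $a$ piles of multinomial$(n;p_1,\dots,p_a)$ sizes.
\item Multiply the orientation of each card in pile $j$ by $g_j$. Reverse this pile if $\chi(g_j)=-1$.
\item Interleave the piles, all interleavings being equally likely.
\end{enumerate}
\end{defn}

This is a random walk on $\Gamma\wr\mathfrak S_n$. Let $d_n(t)$ be its total variation distance from uniform after $t$ steps, and let $\tmix(\eps)=\min\{t:d_n(t)\le\eps\}$. A sequence of shuffles has \emph{cutoff} if $\tmix(\eps)/\tmix(1-\eps)\to1$ for every $\eps\in(0,\frac12)$. Put $\pmax=\max_jp_j$ and
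\[
\phi(r)=\sum_jp_j^r,\qquad \mu=\max_{\rho\ne1}\Big|\sum_jp_j\rho(g_j)\Big|,\qquad\beta=\max\{\mu,\phi(2)\},
\]
where $\rho$ runs over the characters of $\Gamma$. We always assume $\mu<1$, since otherwise the orientation of a single card never mixes.

\begin{example}\label{ex:evalues}
Let $\Gamma=\{\pm1\}$. Trivial $\chi$ gives rotations by $180^\circ$, and $\chi=\mathrm{id}$ gives flips. In the notation of \cite{Pan22}, the shuffle is the operator $\sum_D\prod_jp_j^{|d_j|}\,m\circ\Delta_{D(\tau)}$, summed over the weak-compositions $D$ whose $j$th part is decorated exactly when $g_j=-1$. The Triangularity Lemma of \cite[Sec.~2.3]{Pan22} shows that the dual operator is triangular in a basis that does not depend on the cut. Its diagonal entries are indexed by pairs of partitions $\lambda,\bar\lambda$ of total size $n$, and equal
\[
\prod_i\phi(\lambda_i)\prod_i\Big(\sum_jg_jp_j^{\bar\lambda_i}\Big).
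\]
The basis can be taken homogeneous in each card, so this applies to decks of distinct cards. Thus $\beta$ is the subdominant eigenvalue modulus, and the characteristic polynomial does not depend on the order of the pairs $(p_j,g_j)$.
\end{example}

\subsection{A Geometric Model}

Divide $[0,1]$ into consecutive intervals $J_1,\dots,J_a$ of lengths $p_1,\dots,p_a$. Let $T$ map each $J_j$ affinely onto $[0,1]$, increasingly if $\chi(g_j)=1$ and decreasingly otherwise. A word $w=w_1\dots w_r$ determines a \emph{cell} of \emph{depth} $|w|=r$, namely $J_w=\{x:T^{k-1}x\in J_{w_k}\text{ for all }k\le r\}$. It has length $\lambda_w=\prod_kp_{w_k}$ and orientation $g_w=\prod_kg_{w_k}$. Define
\[
\Phi_t(x)=(g_w,T^tx)\in\Gamma\times[0,1]\qquad(x\in J_w,\ |w|=t).
\]
Let $X_1<\dots<X_m$ be $m$ independent uniform points of an interval $I$, sorted, and write $Y_i=(c_i,V_i)=\Phi_t(X_i)$. Let $P^t_{I,m}$ be the law of $(Y_1,\dots,Y_m)$. For $I=[0,1]$ write $P^t_m$, and let $L^t_m$ be its density. Densities and $L^2$ norms refer to the uniform probability measure $U$ on a power of $\Gamma\times[0,1]$.

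Let $\calm_n$ be the space of functions that depend only on $c_1,\dots,c_n$ and the signs of the differences $V_{i+1}-V_i$. Let $\call$ be the operator that pushes a density forward under $(c,v)\mapsto(cg_j,Tv)$ for $v\in J_j$, applied in each coordinate. It preserves means and does not increase $L^2$ norms.

\begin{lem}\label{lem:model}
We have $d_n(t)=\|P^t_n-U\|_\TV$, $L^t_n\in\calm_n$, $L^{t+1}_n=\call L^t_n$ and $\call\calm_n\subseteq\calm_n$. Under $P_n^{k+t}$, condition on the number $m_w$ of points in each cell of depth $k$. The corresponding strings of cards are then independent, with laws $P^t_{m_w}$, up to multiplying orientations by $g_w$ and possibly reversing the string.
\end{lem}

\begin{proof}
Give card $i$ the orientation $c_i$ and, as its position, the rank of $V_i$. For $t=1$ this is one shuffle. For a uniform point $X$, the value $T^tX$ is uniform and independent of the depth-$t$ cell of $X$. Hence the sorted values of the $V_i$ are independent of the arrangement of the deck, and have the same law as under $U$. This lets us iterate, and gives the formula for $d_n(t)$. Given the depth-$t$ cells of the points, the density is $|\Gamma|^n\prod_wm_w!$ on the set where the orientations are as prescribed and the $V_i$ are suitably monotone within each cell, and is zero elsewhere. So $L^t_n\in\calm_n$. The relative order of preimages of $v$ and $v'$ under $T$ is determined by the two branches and the order of $v$ and $v'$, so $\call$ preserves $\calm_n$. The other claims follow from the definition of $\Phi_t$.
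\end{proof}

\section{Cutoff}\label{sec:cutoff}

\begin{thm}\label{thm:cutoff}
For each $\eps\in(0,\frac12)$ there is $C=C(\eps,|\Gamma|)$ such that, for all $n\ge C$ and all cuts,
\[
\tmix(\eps)-\tmix(1-\eps)\le C\left(\frac1{1-\beta}+\frac{\log\log n}{\log(1/\phi(2))}\right),\qquad\tmix(1-\eps)\ge\frac{\log n}{3\log(1/\beta)}.
\]
Consequently, for any sequence of cuts depending on $n$, there is cutoff whenever $\tmix(\frac14)\to\infty$.
\end{thm}

The proof has two ideas:
\begin{itemize}
\item if $n$ cards are even slightly mixed, then a somewhat smaller deck has an essentially bounded density, because the large deck contains many independent copies of the small one;
\item on $\calm_n$, the shuffle contracts the $L^2$ norm at a rate that does not depend on $n$.
\end{itemize}
In the next three lemmas we assume that $d_n(t)\le1-\eps$, and that $n$ is large in terms of $\eps$.

\subsection{Subdecks}

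\begin{lem}\label{lem:split}
Choose $q$ disjoint $r$-element subsets of $\{1,\dots,m\}$ uniformly at random. The corresponding subsequences of a sample from $P^t_{I,m}$ are independent, with law $P^t_{I,r}$. The same holds for $U$. Moreover, for $m\le n$,
\begin{equation}\label{eq:hell}
\int\big(\sqrt{L^t_m}-1\big)^2\le4\log(1/\eps)\,\frac mn.
\end{equation}
\end{lem}

\begin{proof}
Random subsets of the sorted points have the same law as fixed subsets of the unsorted points, which are independent. The Hellinger affinity $\int\sqrt L$ is at least one minus the total variation distance, is multiplicative over products, and does not decrease under random maps. Hence $\eps\le\int\sqrt{L^t_n}\le(\int\sqrt{L^t_m})^{\lfloor n/m\rfloor}$, which gives (\ref{eq:hell}).
\end{proof}

\begin{lem}[Scanning Lemma]\label{lem:scan}
Let $0<\delta\le\frac14$ and $N=\delta^2n/(16\log n)$. Then $\|P^t_{I,r}-U\|_\TV\le\delta$ for every interval $I$ and every $1\le r\le N|I|$. Furthermore $N\pmax^t<2$.
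\end{lem}

\begin{proof}
Suppose $P^t_{I,r}(E)>U(E)+\delta$ for some event $E$. Put $q=\lceil6\delta^{-2}\log n\rceil$. From each string of at least $qr$ consecutive cards, extract $q$ disjoint random subsequences of length $r$. Flag the string if the proportion of these lying in $E$ exceeds $U(E)+\delta/2$. By Lemma \ref{lem:split} and Hoeffding's inequality, under $U$ each string is flagged with probability at most $e^{-q\delta^2/2}\le n^{-3}$. So some string is flagged with probability at most $1/n$.

Under $P^t_n$, the cards with $X_i\in I$ form a string, whose length is binomial with mean $n|I|\ge2qr$. With probability $1-O(1/\log n)$ its length is at least $qr$, and then it is flagged with probability at least $1-n^{-3}$. This contradicts $d_n(t)\le1-\eps$.

If $I$ is a cell of depth $t$, the order of $V_1$ and $V_2$ is determined, so $\|P^t_{I,2}-U\|_\TV\ge\frac12$. Therefore $2>N|I|$.
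\end{proof}

\begin{lem}[Tail Lemma]\label{lem:tail}
For each integer $j\ge1$ there is $H=H(j,|\Gamma|)\ge1$ such that, for all $m$,
\[
\int(L^t_m-H)_+\le H\left(\frac{m\log n}n\right)^j.
\]
\end{lem}

\begin{proof}
Put $\delta=(m\log n/n)^{1/3}$ and $k=3j$. By enlarging $H$ we may assume that $\delta\le1/100$, and also that $m>k$, since $L_m^t\le m!|\Gamma|^m$. In Lemma \ref{lem:scan} we now have $N=m/(16\delta)$. It suffices to discard an event of probability $O(\delta^k)$ so that what remains has bounded density.

Set $X_0=0$. Call the index $i$ \emph{good} if $m-i\le N(1-X_i)$, and let $\calg_i$ be the event that $0,\dots,i$ are all good. The index 0 is good. If $i=m-r$ is not good, then $r+1$ points lie in $[1-r/N,1]$. Hence
\[
1-\Prob(\calg_{m-k})\le\sum_{r\ge k}\binom m{r+1}(r/N)^{r+1}\le\sum_{r\ge k}(16e\delta)^{r+1}=O(\delta^k).
\]
Condition on $X_1,\dots,X_i$ with $i<m$ good. By Lemma \ref{lem:scan}, the law of the remaining cards is within $\delta$ of uniform. Also, $X_{i+1}$ has a decreasing density $h\le N$ on $[X_i,1]$. So the density of $Y_{i+1}$ at any point is at most $|\Gamma|\sum_{|w|=t}\lambda_w\sup_{J_w}h$. By monotonicity this is at most $|\Gamma|(1+2N\pmax^t)\le B:=5|\Gamma|$. In the same way, if $i=m-k$ is good, then the last $k$ cards have conditional joint density at most $k!B^k$.

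Let $\ell_i$ be the density of the law of $(Y_1,\dots,Y_i)$ restricted to $\calg_i$. Then $\ell_0=1$ and $\ell_{i+1}\le B\ell_i$. For $s\ge0$, let $\nu_s$ be the first $i\le m-k$ with $\ell_i>(2B)^s$, or $\infty$ if there is none. This is a stopping time for the $Y_i$. When $\nu_{s+1}$ is finite, $\ell_{\nu_s}\le B(2B)^s<\frac12\ell_{\nu_{s+1}}$. Put
\[
q_s=\Prob(\nu_s<\infty,\ \calg_{\nu_s})=\E_U[\ell_{\nu_s};\nu_s<\infty].
\]
Given $\calg_{\nu_s}$ and the cards up to $\nu_s$, the law of the later cards is a mixture of laws within $\delta$ of uniform. Therefore
\[
q_{s+1}\le\Prob(\calg_{\nu_s},\ \nu_{s+1}<\infty)\le\delta q_s+\E_U[\ell_{\nu_s};\nu_{s+1}<\infty]\le\delta q_s+\tfrac12q_{s+1}.
\]
So $q_k\le(2\delta)^k$. The event $\calg_{m-k}\cap\{\nu_k=\infty\}$ thus has probability $1-O(\delta^k)$, and the law restricted to it has density at most $(2B)^kk!B^k$.
\end{proof}

\subsection{Contraction}

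\begin{lem}\label{lem:contract}
There is an absolute constant $C$ such that, if $k=\lceil C/(1-\beta)\rceil$ and $F\in\calm_n$ has mean zero, then $\|\call^{2k}F\|^2\le\frac58\|F\|^2$.
\end{lem}

\begin{proof}
First take one coordinate. Fix two points of $[0,1]$, and let $f(c,v)$ have mean zero and be a step function of $v$, with jumps only at these points. Write $f=f_0+f_1$, where $f_1$ is the restriction of $f$ to the at most two cells of depth $k$ containing a jump. Then $\call^kf_0$ depends only on $c$. For a function supported on one cell $J_w$ of depth $k$, the operator $\call^k$ multiplies the squared norm by $\lambda_w$. So $\|\call^kf_1\|\le(2\pmax^k)^{1/2}\|f\|$. Thus $\call^kf$ lies within this distance of its average over $v$. That average is a mean-zero function of $c$, which $\call^k$ contracts by $\mu^k$. Since $\pmax\le\beta^{1/2}$,
\[
\|\call^{2k}f\|\le(\sqrt2\,\beta^{k/4}+\beta^k)\|f\|\le\tfrac12\|f\|.
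\]

Now fix the even coordinates of $F$. In each odd coordinate $i$, the function $F$ can jump only at $V_{i-1}$ and $V_{i+1}$. So it lies in a tensor product of spaces of step functions as above. Split each factor into its constant and mean-zero parts, and apply $\call^{2k}$ in the odd coordinates. Applying it in the even coordinates as well does not increase the norm, so
\[
\|\call^{2k}F\|^2\le\tfrac14\|F\|^2+\tfrac34\|\E_{\rm odd}F\|^2,
\]
where $\E_{\rm odd}$ averages over the odd coordinates. The same holds with $\E_{\rm even}$. These two operators are orthogonal projections whose product annihilates $F$, so $\|\E_{\rm odd}F\|^2+\|\E_{\rm even}F\|^2\le\|F\|^2$. Average the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Let $t=\tmix(1-\eps)$, and let $k$ be least such that $\phi(2)^k\le(\log n)^{-3}$. By Lemma \ref{lem:model}, $L_n^{k+t}$ is an average, over the multinomial counts $(m_w)_{|w|=k}$, of products of densities $L^t_{m_w}$ in disjoint sets of coordinates, up to symmetries of $U$. Take $H$ from Lemma \ref{lem:tail} with $j=2$, and replace each factor by its minimum with $H$. This gives $F\in\calm_n$ with $0\le F\le L_n^{k+t}$ and
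\[
1-\int F\le H\frac{\log^2n}{n^2}\,\E\sum_wm_w^2\le H\log^2n\Big(\frac1n+\phi(2)^k\Big)=o(1).
\]
For any probability density $L$ we have $\|\min(L,H)\|^2\le1+(1+\sqrt H)^2\int(\sqrt L-1)^2$. By (\ref{eq:hell}), each product therefore has norm at most $\exp(C\sum_wm_w/n)=e^C$, and so does $F$. By Lemma \ref{lem:contract}, $\|\call^sF-\int F\|\le\eps$ for some $s\le C'/(1-\beta)$. Hence $d_n(t+k+s)\le\eps/2+o(1)$, which proves the first bound.

For the second, (\ref{eq:hell}) gives $\|P^t_2-U\|_\TV=O(n^{-1/2})$. The statistics $\frac12(\rho(c_1)+\rho(c_2))$, for a suitable $\rho$, and $1_{c_1=c_2}\chi(c_1)\operatorname{sgn}(V_2-V_1)$ are bounded by 1 and have mean zero under $U$. Their means under $P^t_2$ have moduli $\mu^t$ and $\phi(2)^t$. So $\beta^t=O(n^{-1/2})$.

Finally, $1/(1-\beta)\le1+1/\log(1/\beta)$ and $\phi(2)\le\beta$. The two bounds thus give $\tmix(\eps)-\tmix(1-\eps)=O(1)+o(\tmix(1-\eps))$, which is the last assertion.
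\end{proof}

\section{The Cutoff Time}\label{sec:time}

From now on the cut is fixed. By Theorem \ref{thm:cutoff}, the asymptotics of $\tmix(\eps)/\log n$ do not depend on $\eps$, which we omit. Put $\alpha=\max\{\mu,\sqrt{\phi(2)}\}$, so that $\pmax<\alpha<1$. Define $\eta\in(1,2]$ and $\zeta$ by
\[
\phi(\eta)=\alpha^2,\qquad\phi(\zeta)=\alpha^4.
\]
Let $C_0=1/\log(1/\pmax)$ and
\[
C_-=\max\left\{C_0,\frac{2\eta+2}{8\log(1/\alpha)},\frac{2\eta+\zeta-1}{8\log(1/\alpha)}\right\},\quad
C_+=\max\left\{C_0,\frac{2\eta+2}{8\log(1/\alpha)},\frac{\eta+\zeta+1}{8\log(1/\alpha)}\right\}.
\]

\begin{thm}\label{thm:time}
For every cut, $\displaystyle C_-\le\liminf_{n\to\infty}\frac{\tmix}{\log n}\le\limsup_{n\to\infty}\frac{\tmix}{\log n}\le C_+$.
\end{thm}

\begin{cor}\label{cor:time}
The limit $\lim\tmix/\log n$ exists and has the stated value in each of these cases.
\begin{enumerate}
\item If $\mu^2\le\phi(2)$, it is $\max\big\{C_0,\frac{3+\zeta}{4\log(1/\phi(2))}\big\}$, the type A constant of \cite{Sel}.
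\item If $\zeta\le\eta+1$, it is $\max\big\{C_0,\frac{\eta+1}{4\log(1/\alpha)}\big\}$.
\item If all $p_j=1/a$, it is $\frac1{2\log a}+\frac1{2\log(1/\alpha)}$, where $\alpha=\max\{\mu,a^{-1/2}\}$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\eta=2$, and $\zeta\ge3$ because $\phi(3)\ge\phi(2)^2$. In the second, $2\eta+\zeta-1\le\eta+\zeta+1\le2\eta+2$. The third is a case of the second, with $a^{1-\eta}=\alpha^2$ and $\zeta=2\eta-1$.
\end{proof}

\begin{example}
Table \ref{tab} lists some cuts with $\Gamma=\{\pm1\}$, where ``turned'' may mean either rotated or flipped. The first row contains all the $a$-handed shuffles of \cite[Sec.~5]{Pan22}.
\end{example}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
cut & $\mu$ & $\lim\tmix/\log n$\\ \hline\hline
$a$ equal piles, alternate piles turned & $0$ or $1/a$ & $\frac3{2\log a}$\\ \hline
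two piles, one turned & $|p_1-p_2|$ & the type A constant\\ \hline
$a\le4$ equal piles, one turned & $1-2/a$ & $\frac3{2\log a}$\\ \hline
$a\ge5$ equal piles, one turned & $1-2/a$ & $\frac1{2\log a}+\frac1{2\log(a/(a-2))}$\\ \hline
\end{tabular}
\caption{Cutoff times of some hyperoctahedral riffle-shuffles}\label{tab}
\end{table}

\begin{rems*}
$ $
\begin{enumerate}
\item The threshold $\mu^2=\phi(2)$ is sharp whenever the type A constant $C_A$ exceeds $C_0$. Indeed, as functions of $x=\log(1/\alpha)$, we have $\eta'\le2C_0$ and $\zeta'\le4C_0$. So $2\eta+\zeta-1-8C_Ax$ is strictly decreasing, and it vanishes when $\alpha^2=\phi(2)$. Hence $C_->C_A$ when $\mu^2>\phi(2)$.
\item The two bounds can differ only when $\mu^2>\phi(2)$ and $\zeta>\eta+1$. Section \ref{sec:iso} shows that no spectral formula covers this region.
\end{enumerate}
\end{rems*}

\subsection{Scales}

Lemma \ref{lem:scan} gives $\liminf\tmix/\log n\ge C_0$. So we take $t=\lfloor C_*\log n\rfloor$ with $C_*>C_0$ fixed. Put $\omega=n^\kappa$, where $\kappa>0$ is small. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. Write $X\lesssim Y$ if $X\le\omega^{O(1)}Y$ up to a negligible error, with an exponent $O(1)$ independent of $\kappa$. The symbol $\asymp$ hides only constants.

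Rescale $[0,1]$ to $[0,n]$. For a word $x$ with $|x|\le t$, put
\[
I_x=nJ_x,\qquad\ell_x=n\lambda_x,\qquad b_x=\alpha^{t-|x|}.
\]
For $\omega^{-1}\le s\le n$, let $\Lambda_s$ be the set of words with $\ell_x\le s$ that have no proper prefix with this property. Their cells partition $[0,n]$, and $\ell_x\asymp s$. Since $|x|\le C_0\log(n/s)+1$, these words have $t-|x|\ge c\log n$ if $\kappa$ is small. Let $f(u)=(\rho(g_w))_{\rho\ne1}$ for $u\in I_w$ with $|w|=t$, and let $f=0$ outside $[0,n]$.

\begin{lem}\label{lem:scales}
Let $y$ be a word with $|y|\le t$.
\begin{enumerate}
\item If $\omega^{-1}\le s\le\ell_y$, then, summing over the $x\in\Lambda_s$ that extend $y$,
\[
\sum b_x^2\asymp b_y^2(\ell_y/s)^\eta,\qquad\sum b_x^4\asymp b_y^4(\ell_y/s)^\zeta.
\]
\item There is $c>0$ such that $|\int_If|\le C\ell_yb_y(|I|/\ell_y)^c$ for every interval $I\subseteq I_y$.
\end{enumerate}
\end{lem}

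\begin{proof}
The weights $p_j^\eta/\alpha^2$ sum to 1, so $\sum b_x^2(\ell_x/\ell_y)^\eta=b_y^2$. The same argument applies to $\zeta$.

The interval $I$ is a union of at most $2a$ cells of each depth, and at most two parts of cells of depth $t$. We have $|\int_{I_x}f|\le C\ell_x\mu^{t-|x|}$. So a piece of depth $|y|+d$ and length $\ell\le\min\{|I|,\ell_y\pmax^d\}$ contributes at most $C\ell b_y\alpha^{-d}$. Choose $c$ with $\pmax^{1-2c}\le\alpha$. The contribution is then at most $C\ell_yb_y(|I|/\ell_y)^c\pmax^{cd}$. Sum over $d$.
\end{proof}

On integrating by parts, the second bound extends to $\int_If\psi$, with an extra factor equal to the supremum plus the total variation of $\psi$.

In the \emph{Poisson model from} $u_0$, the points $X_1<X_2<\cdots$ form a Poisson process of rate 1 on $[u_0,\infty)$, and $Y_i=\Phi_t(X_i/n)$ when $X_i\le n$. The variable $X_i-u_0$ has density $\gamma_i(u)=e^{-u}u^{i-1}/(i-1)!$. This density has supremum and total variation $O(i^{-1/2})$. For $i\ge2$, its derivative has total variation $O(1/i)$. Both are negligible outside $|u-i|\le\omega\sqrt i$. Define the \emph{pair correlations}
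\[
\Theta(i,j)=\E\big[\overline{f(X_i)}\otimes f(X_{i+j})\big].
\]

\subsection{The Lower Bound}

Here $u_0=0$.

\begin{lem}\label{lem:signal}
Suppose $d_{n'}(t)\le1-\eps$ for some $n'\ge\omega n$. Let $(Z_k)$ be at most $n^2$ functions of the first $n/2$ cards, bounded by 1 and orthogonal under $U$. Then $\sum_k|\E Z_k|^2=O(1)$ in the Poisson model.
\end{lem}

\begin{proof}
Apart from a negligible probability, the number of points in $[0,n]$ lies between $n/2$ and $2n$. Apply Lemma \ref{lem:tail} to $n'$, with $j$ large. After discarding mass $O(n^{-2})$, the first $n/2$ cards have density at most $H$. Let $s=\sum|\E Z_k|^2$ and $Z=\sum\overline{\E Z_k}\,Z_k$. Then $\|Z\|\le\sqrt s$ and $|Z|\le n^2$, so $s=\E Z\le H\sqrt s+O(1)$.
\end{proof}

So $\liminf\tmix/\log n\ge C_*$ follows if, for every small $\kappa$, some such sum tends to infinity. Fix a word whose cell lies in $[\frac18,\frac14]$, and call its extensions \emph{central}. By Lemma \ref{lem:scales}, the sums of $b_y^2$ and $b_y^4$ over the central $y\in\Lambda_S$ have orders $\alpha^{2t}(n/S)^\eta$ and $\alpha^{4t}(n/S)^\zeta$. If $y$ is central, $\ell_y\le\sqrt n$ and $i\in I_y$, then $\gamma_i\ge cn^{-1/2}$ on $I_y$.

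In the rest of this subsection, $f$ denotes the single coordinate of a character $\rho$ attaining $\mu$. The next lemma extracts a positive quantity from the pair correlations. It can be combined with Lemma \ref{lem:signal}, because the functions $\overline{\rho(c_i)}\rho(c_{i+j})$ are orthonormal under $U$.

\begin{lem}\label{lem:pair}
Let $z=1-\sigma+\ii\xi$, where $\omega/\sqrt n\le\sigma\le1$ and $|z|^2\le1-\sigma$. Put $h(u)=\int_0^\infty e^{-(1-z)v}f(u+v)\,dv$. If $y$ is central, $\ell_y\le\sqrt n$ and $i\in I_y$ is an integer, then
\[
\sum_{j\le n/8}|\Theta(i,j)|^2\gtrsim\frac{\sigma^3}n\Big(\int_{I_y}|h|^2\Big)^2.
\]
Also, $\int fe^{\ii\xi u}\psi=\int he^{\ii\xi u}(\sigma\psi+\psi')$ for every compactly supported Lipschitz function $\psi$.
\end{lem}

\begin{proof}
We have $f=(1-z)h-h'$, and integration by parts gives the last claim. We also get $\operatorname{Re}(\bar fh)=\sigma|h|^2-\frac12(|h|^2)'$. Since $\sum_{j\ge1}z^{j-1}\gamma_j(v)=e^{-(1-z)v}$,
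\[
\operatorname{Re}\sum_{j\ge1}z^{j-1}\Theta(i,j)=\operatorname{Re}\int\gamma_i\bar fh=\int\big(\sigma\gamma_i+\tfrac12\gamma_i'\big)|h|^2.
\]
Now $\gamma_i'/\gamma_i=(i-1-u)/u$ has modulus at most $\sigma$, outside a set whose contribution is negligible. So the right side is $\gtrsim\sigma n^{-1/2}\int_{I_y}|h|^2$. On the left, the terms with $j>n/8$ are negligible. Apply Cauchy--Schwarz, using $\sum_j|z|^{2(j-1)}\le1/\sigma$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:time}]
\emph{Case 1: $\alpha^2=\phi(2)$.} Here $\eta=2$ and $\zeta\ge3$, so it suffices to find a sum $\gtrsim\alpha^{4t}n^{(3+\zeta)/2}$. For even $i$, take
\[
Z_i=1_{c_i=c_{i+1}}\,\chi(c_i)\big(\operatorname{sgn}(V_{i+1}-V_i)-2(V_{i+1}-V_i)\big).
\]
The last factor has mean zero in either variable, so these are orthogonal under $U$. Let $E_i$ be the event that $X_i$ and $X_{i+1}$ lie in the same cell of depth $t$. Condition on the cells of all the points. If $X_i$ or $X_{i+1}$ is alone in its cell, then $Z_i$ has mean 0. If the two share a cell with no other point, the mean is $\frac13$. In all other cases two of $E_{i-1},E_i,E_{i+1}$ occur, and the later one has conditional probability at most $n\pmax^t\le n^{-c}$ given the earlier one. Hence
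\[
\E Z_i\ge\tfrac13\Prob(E_i)-O(n^{-c})\big(\Prob(E_{i-1})+\Prob(E_i)\big).
\]
Let $y\in\Lambda_{\sqrt n}$ be central and $i\in I_y$. Since $\gamma_{i-1}(u)\le2\gamma_i(u)$ for $u\ge i/2$, we have $\Prob(E_{i-1})\le2\Prob(E_i)$ up to a negligible error. Summing over the depth-$t$ cells inside $I_y$,
\[
\E Z_i\gtrsim\Prob(E_i)\gtrsim n^{-1/2}\sum_w\ell_w^2=n^{-1/2}\ell_y^2\phi(2)^{t-|y|}\asymp\sqrt n\,b_y^2.
\]
Thus $\sum_i|\E Z_i|^2\gtrsim n^{3/2}\sum_yb_y^4\asymp\alpha^{4t}n^{(3+\zeta)/2}$.

\emph{Case 2: $\alpha=\mu$.} Now $|\int_{I_x}f|=\ell_xb_x$. Fix a smooth function with values in $[0,1]$ and compact support in $(0,1)$, equal to 1 except very near the endpoints. Let $\psi_x$ be its affine copy on $I_x$. By Lemma \ref{lem:scales}, we can arrange that $|\int f\psi_x|\ge\frac12\ell_xb_x$ for all $x$.

Take $S=\omega\sqrt n$ and a central $y\in\Lambda_S$. Put $\tilde\psi(u)=\sum_i\psi_y(i)\gamma_i(u)=\E\psi_y(1+\mathrm{Poisson}(u))$. Outside $I_y$ this is negligible. Inside, $\tilde\psi'-\psi_y'=O(\sqrt n/S^2)$, so $\tilde\psi-\psi_y$ has supremum and total variation $O(1/\omega)$. By Lemma \ref{lem:scales},
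\[
\Big|\sum_i\psi_y(i)\,\E f(X_i)\Big|=\Big|\int f\tilde\psi\Big|\gtrsim Sb_y.
\]
Applying Cauchy--Schwarz and summing over $y$ gives $\sum_{i\le n/2}|\E\rho(c_i)|^2\gtrsim S\sum_yb_y^2\gtrsim\alpha^{2t}n^{(\eta+1)/2}$. This yields the second term of $C_-$.

For the third term, use Lemma \ref{lem:pair} with $z=0$. Testing against $\psi_x$ gives $\int_{I_x}|h|^2\ge cb_x^2$ for each $x\in\Lambda_1$. So $\int_{I_y}|h|^2\gtrsim n^{\eta/2}b_y^2$ for central $y\in\Lambda_{\sqrt n}$. Summing over $i\in I_y$ and then over $y$,
\[
\sum_{i,j}|\Theta(i,j)|^2\gtrsim n^{\eta-1/2}\sum_yb_y^4\asymp\alpha^{4t}n^{(2\eta+\zeta-1)/2}.\qedhere
\]
\end{proof}

\subsection{Reduction to Pairs of Cards}

We return to the vector-valued $f$. Call the cells of $\Lambda_{1/\omega}$ \emph{blocks}. Let $b(u)=b_x$ on the block $I_x$, and let $b=0$ beyond $n$. Put
\[
\calb=\sup_{0\le u_0\le n}\Big(\sum_{i\le n}\big(\E\,b(X_i)^2\big)^2+\sum_{i\le n}\sum_{2\le j\le n}|\Theta(i,j)|^2\Big),
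\]
with expectations taken in the Poisson model from $u_0$.

\begin{prop}\label{prop:pairs}
Suppose $\calb\le n^{-c}$ for some $c>0$ and all large $n$, both for the given cut and for the cut with its piles listed in reverse order. Then $\limsup\tmix/\log n\le C_*$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:cutoff}, it suffices to bound $d_n(t)$ away from 1. Fix $K\ge2$ so large that, with probability $1-O(n^{-3})$, no block holds more than $K$ points. This is possible both for $n$ uniform points and in the Poisson model. Call a block with more than $K$ points \emph{overfull}. Constants may now depend on $K$.

\emph{Step 1: one block.} Consider $L^r_k$ with $k\le K$. Let $R$ be the first depth at which the $k$ points lie in distinct cells, so that $\Prob(R>s)\le C\phi(2)^s\le C\alpha^{2s}$. Given $R=s\le r$ and the cells of depth $s$, the values $T^sX_i$ are independent and uniform. So the conditional density of the cards is $\prod_i(1+e_i(c_i))$, where $|e_i|\le C\alpha^{r-s}$. The event $R>r$ contributes $O(\alpha^{2r})$ to the density, and $\E[\alpha^{2(r-R)};R\le r]=O(r\alpha^{2r})$. Expand the product and average. If $1+F_i$ denotes the density of $c_i$, we obtain, uniformly,
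\[
L^r_k=\prod_i(1+F_i(c_i))+O(r\alpha^{2r}),\qquad|F_i|^2=O(r\alpha^{2r}).
\]
For a block $x$, take $r=t-|x|$ and $q_x=Ctb_x^2=o(1)$, with $C$ large. Given the number of points in the block, the density of its cards is then
\[
(1-q_x)\prod_i(1+F_i(c_i))+q_x\,w_x,\qquad|F_i|^2\le q_x.
\]
Here $w_x$ is a probability density bounded by 3. Necessarily it gives $c_i$ the same density $1+F_i$.

Declare each block \emph{defective} with probability $q_x$, independently. Use $w_x$ in defective blocks and the product in the others. In an overfull block use the uniform density instead, with no defect; this changes the law of the deck by $o(1)$. Let $\mathcal Z$ record the counts and the defects, and let $L_{\mathcal Z}$ be the resulting conditional density. If card $i$ lies in block $x$, put $Q_i=q_x+1_{x\text{ is defective}}$. For cards in overfull blocks, or beyond $n$ in the Poisson model, put $F_i=Q_i=0$.

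\emph{Step 2: two copies.} We claim that, for any $\mathcal Z$ and $\mathcal Z'$,
\begin{equation}\label{eq:replica}
\int L_{\mathcal Z}L_{\mathcal Z'}\le\exp\sum_{i\le n}W_i,\qquad W_i=\langle F_i,F_i'\rangle+CQ_iQ_i'.
\end{equation}
Join two indices if they lie in the same defective block of either copy. The integral factorises over the connected components. An index in no defective block gives $1+\langle F_i,F_i'\rangle$. A component made of just one defective block, say of $\mathcal Z$, gives
\[
\int w_x\prod_i(1+F_i')=1+\sum_i\langle F_i,F_i'\rangle+O\Big(\sum_i\max|F_i'|^2\Big),
\]
and the error is $O(\sum Q_iQ_i')$. In any other component, every defective block contains an index that is defective in both copies. If there are $d$ such indices, then the component has at most $2d$ defective blocks and $2Kd$ indices. Its factor is at most $e^{O(d)}$, while $\sum Q_iQ_i'\ge d$ and $|\langle F_i,F_i'\rangle|\le1$. This proves (\ref{eq:replica}). Note that $|W_i|\le C_1$ for a constant $C_1$.

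\emph{Step 3: exponential moments.} Take two independent copies of the Poisson model from 0. Let $\Sigma_i=W_1+\dots+W_i$ and $\Sigma=\Sigma_{\lceil n/2\rceil}$. Let $\mathcal F_i$ reveal, in each copy, the blocks up to and including the one that holds its $i$th point. Given $\mathcal F_i$, each copy restarts independently from a block boundary. At most $K$ non-zero terms of $\Sigma-\Sigma_i$ involve a revealed card. Consider the other terms. By independence and Cauchy--Schwarz, the conditional second moment of $\sum\langle F_j,F_j'\rangle$ and the conditional mean of $\sum Q_jQ_j'$ are at most, respectively,
\[
\sup_{u_0}\sum_{j,k\le n}\|\E F_j\otimes F_k\|^2\qquad\text{and}\qquad\sup_{u_0}\sum_{j\le n}(\E Q_j)^2,
\]
with $u_0$ ranging over block boundaries. We have $\E Q_j\le Ct\,\E b(X_j)^2$. If $|j-k|<K$, then $\|\E F_j\otimes F_k\|\le Ct\,\E(b(X_j)^2+b(X_k)^2)$. If $k-j\ge K$, the two cards lie in different blocks unless some block is overfull, and so they are independent given the counts. The Fourier coefficients of $F_j$ are the conditional means of $f(X_j)$. Hence $\|\E F_j\otimes F_k\|=|\Theta(j,k-j)|+O(n^{-3})$. Both suprema are therefore $O(t^2\calb)+o(1)=o(1)$.

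It follows that $\Prob(|\Sigma-\Sigma_i|>C_2\mid\mathcal F_i)\le\delta_n$, for a constant $C_2$ and some $\delta_n\to0$. For $u\ge0$, stop at the first $i$ with $\Sigma_i>u$. At that time $\Sigma_i\le u+C_1$, so
\[
\Prob(\Sigma>u+C_1+C_2)\le\frac{\delta_n}{1-\delta_n}\,\Prob(\Sigma>u-C_2).
\]
Iterating gives $\E e^{2\Sigma}=O(1)$.

\emph{Step 4: exactly $n$ cards.} Choose block boundaries $u_1$ near $2n/3$ and $u_2$ near $n/3$. Let $\mathcal E$ be the event that at least $n/2$ points lie to the left of $u_1$, and at least $n/2$ to the right of $u_2$. It has probability $1-o(1)$. On $\mathcal E$, the data for the first $\lceil n/2\rceil$ cards are determined by the blocks to the left of $u_1$. The law of these blocks has bounded density relative to the Poisson model, since
\[
\max_k\Prob(\mathrm{Poisson}(n-u_1)=k)\le C\,\Prob(\mathrm{Poisson}(n)=n).
\]
The same holds for the last half of the cards, read from the right; this corresponds to the reversed cut. Let $\tilde L=\E[L_{\mathcal Z};\mathcal E]$. By (\ref{eq:replica}), Cauchy--Schwarz between the two halves, and Step 3, we get $\|\tilde L\|=O(1)$. Therefore
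\[
1-d_n(t)+o(1)\ge\int\min(\tilde L,1)\ge\frac{(\int\tilde L)^2}{\int\tilde L(1+\tilde L)}\ge c.\qedhere
\]
\end{proof}

\subsection{The Upper Bound}

Let $\bar b_s=\max_{x\in\Lambda_s}b_x$. Let $e_s(u)$ be the sum of $b_x^2$ over the $x\in\Lambda_s$ whose cells lie within distance $O(\omega s)$ of $u$. The implied constant may be enlarged finitely many times below. This sum has $O(\omega)$ terms. For $1\le s\le S$, Lemma \ref{lem:scales} gives two estimates:
\begin{equation}\label{eq:sums}
\sum_{i\in\mathbb Z,\ |i|=O(\omega S)}e_s(u+i)\lesssim s\,(S/s)^\eta e_S(u),\qquad\sum_{i\in\mathbb Z,\ |i|=O(S/s)}e_s(u+is)^2\lesssim(S/s)^\zeta\,\bar b_S^4.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:time}]
Let $S,s\le\sqrt n$ be powers of 2. Let $\calb(s,S)$ be the part of $\sum|\Theta(i,j)|^2$ with $S^2\le i<4S^2$ and $s^2\le j<4s^2$, $j\ge2$. There are $O(\log^2n)$ such parts. Write $u_i=u_0+i$.

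For the first sum in $\calb$, Lemma \ref{lem:scales} gives $\E b(X_i)^2\lesssim S^{\eta-1}e_S(u_i)$. So by (\ref{eq:sums}),
\begin{equation}\label{eq:diag}
\sum_{S^2\le i<4S^2}\big(\E b(X_i)^2\big)^2\lesssim S^{2\eta+\zeta-1}\,\bar b_{S^2}^4.
\end{equation}
Next put $h_j(u)=\int\gamma_j(v)f(u+v)\,dv$. By Lemma \ref{lem:scales} and the variation bounds on $\gamma_j$ and $\gamma_j'$, we have $|h_j(u)|+s|h_j'(u)|\lesssim e_s(u+j)^{1/2}$. Now
\[
\Theta(i,j)=\int\gamma_i(u-u_0)\,\overline{f(u)}\otimes h_j(u)\,du.
\]
Split the range $|u-u_i|\le2\omega S$ into cells $x\in\Lambda_{s_0}$, where $s_0=\min(s,S)$, and pick a point $v_x$ in each. On such a cell, $\gamma_i(u-u_0)h_j(u)$ has supremum and variation $\lesssim S^{-1}e_s(v_x+j)^{1/2}$. Hence
\begin{equation}\label{eq:theta}
|\Theta(i,j)|\lesssim\frac{s_0}S\sum_xb_x\,e_s(v_x+j)^{1/2}.
\end{equation}

If $s\ge S$, this gives $|\Theta(i,j)|^2\lesssim e_S(u_i)e_s(u_i+j)$. Summing first over $j$ and then over $i$,
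\begin{equation}\label{eq:far}
\calb(s,S)\lesssim\big(S^{\eta+1}\bar b_{S^2}^2\big)\big(s^{\eta+1}\bar b_{s^2}^2\big).
\end{equation}

If $s<S$, Cauchy--Schwarz in (\ref{eq:theta}) and Lemma \ref{lem:scales} give
\[
|\Theta(i,j)|^2\lesssim(S/s)^{2\eta-2}e_S(u_i)\,e_S(u_i+j).
\]
Put $R=\max(S,s^2)$, and group the $i$ into intervals of length $R$. For the interval around a point $u$, the first estimate in (\ref{eq:sums}) gives
\[
\sum_je_S(u_i+j)\lesssim s^2(R/S)^{\eta-1}e_R(u),\qquad\sum_ie_S(u_i)\lesssim R\,(R/S)^{\eta-1}e_R(u).
\]
(When $R=S$, each term is $\lesssim e_R(u)$.) Summing over the intervals with the second estimate in (\ref{eq:sums}),
\begin{equation}\label{eq:near}
\calb(s,S)\lesssim s^{4-2\eta}R^{2\eta-1}(S^2/R)^\zeta\,\bar b_{S^2}^4.
\end{equation}
The coefficient of $\bar b_{S^2}^4$ is a power function of $s$ on each side of $s=\sqrt S$. Its values at $s=1,\sqrt S,S$ are $S^{2\eta+\zeta-1}$, $S^{\eta+\zeta+1}$ and $S^{2\eta+2}$. Put $\theta=\max\{\eta+\zeta+1,2\eta+2\}$. Since $\eta\le2$, the estimates (\ref{eq:diag}), (\ref{eq:far}) and (\ref{eq:near}) give
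\begin{equation}\label{eq:final}
\calb\lesssim\max_{1\le S\le\sqrt n}S^\theta\,\bar b_{S^2}^4\lesssim\max_{1\le S\le\sqrt n}S^\theta\alpha^{4(t-C_0\log(n/S^2))}=\max\big\{\alpha^{4(t-C_0\log n)},\ n^{\theta/2}\alpha^{4t}\big\}.
\end{equation}
If $C_*>C_+$, both terms are negative powers of $n$, with exponents independent of $\kappa$. The estimate does not depend on the order of the piles. Take $\kappa$ small and apply Proposition \ref{prop:pairs}.
\end{proof}

\section{Equal Eigenvalues and Different Cutoff Times}\label{sec:iso}

Let $\Gamma=\{\pm1\}$ act by rotation. Let $A$ be a large odd integer. Put $a_1=2\lceil A^{1/3}\rceil$ and $a_2=(A-a_1)A$, so that $a_1$ is even and $a_2$ is odd. Consider cuts that begin with $a_1$ unrotated piles of probability $1/A$. These are followed by $a_2$ piles of probability $1/A^2$, with signs $\epsilon_0,\dots,\epsilon_{a_2-1}$ summing to 1. We compare two orders of these signs:
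\begin{itemize}
\item the \emph{alternating cut} has $\epsilon_j=(-1)^j$;
\item the \emph{flat cut} has signs $r_1,-r_1,r_2,-r_2,\dots$, followed by a final $+1$. Here $(r_j)$ is the Rudin--Shapiro sequence, which satisfies $|\sum_{j\le m}r_je^{\ii j\xi}|\le5\sqrt m$ for all $m$ and all real $\xi$ \cite{Rud}.
\end{itemize}

\begin{thm}\label{thm:iso}
For every $n$, these two shuffles have the same characteristic polynomial. Both have cutoff. If $A$ is sufficiently large, then
\[
\limsup_{n\to\infty}\frac{\tmix^{\rm flat}}{\log_An}\le1.04\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\tmix^{\rm alternating}}{\log_An}\ge1.06.
\]
\end{thm}

The first two assertions follow from Example \ref{ex:evalues} and Theorem \ref{thm:cutoff}. For the rest, the idea is that the alternating cut leaves a nearly periodic pattern of orientations, of period about $n^{1/4}$, in packets of about $\sqrt n$ cards. The flat cut has no such resonance.

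In this section $o(1)$ refers to $A\to\infty$. The parameter $\kappa$ is chosen after $A$, and then $n\to\infty$. We take $1<C_*\log A\le2$. Since $\mu=a_1/A+A^{-2}$ and $\phi(r)=a_1A^{-r}+a_2A^{-2r}$, both cuts have
\[
\alpha=\mu=A^{-2/3+o(1)},\qquad\eta=\tfrac53+o(1),\qquad\zeta=3+o(1),\qquad C_0=1/\log A.
\]
Let $f_r$ be the function on $[0,1]$ equal to $g_w$ on each cell of depth $r$, and let $\hat f_r(\xi)=\int_0^1f_r(u)e^{\ii\xi u}du$. On $I_x$, the function $f$ is an affine copy of $\pm f_{t-|x|}$. We have
\begin{equation}\label{eq:riesz}
\hat f_r(\xi)=\Pi_1(\xi)\hat f_{r-1}(\xi/A)+\Pi_2(\xi)\hat f_{r-1}(\xi/A^2),
\end{equation}
where $\Pi_1(\xi)=A^{-1}\sum_{0\le j<a_1}e^{\ii\xi j/A}$ and $\Pi_2(\xi)=A^{-2}\sum_{0\le j<a_2}\epsilon_je^{\ii\xi(a_1A+j)/A^2}$.

\begin{proof}[Proof for the flat cut]
Here $|\Pi_1|\le\mu$ and $|\Pi_2|=O(1/A)=o(\mu)$. So $\sup|\hat f_r|\le(\mu(1+o(1)))^r\le\mu^rn^{o(1)}$ for $r\le t$. We use this to bound $\calb(s,S)$ a second time, for $s<S$.

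Fix $i$, and let $R=\max(S,s^2)$ as before. Let $\tilde f$ be the restriction of $f$ to the cells of $\Lambda_R$ within distance $O(\omega R)$ of $u_i$. Its Fourier transform has squared modulus $\lesssim n^{o(1)}R^2e_R(u_i)$ everywhere. Put $j_0=\max(1,\lfloor s^2/2\rfloor)$, and let $k$ be the convolution of $\gamma_i(\cdot-u_0)f$ with $\gamma_{j_0}$. Lemma \ref{lem:scales} gives $|k(u+j_0)|\lesssim S^{-1}e_s(u)^{1/2}$, and this is negligible unless $|u-u_i|=O(\omega S)$. So
\[
\int|k|^2\lesssim S^{-1}(S/s)^{\eta-1}e_S(u_i).
\]
For $j$ in the range of $\calb(s,S)$, up to a negligible error,
\[
\Theta(i,j)=\int\gamma_{j-j_0}(v)G(v)\,dv,\qquad G(v)=\int k(u)\tilde f(u+v)\,du.
\]
Since $\sum_j\gamma_j=1$, Jensen's inequality and Plancherel's theorem give
\[
\sum_j|\Theta(i,j)|^2\lesssim\int|G|^2\lesssim n^{o(1)}R^2e_R(u_i)\,S^{-1}(S/s)^{\eta-1}e_S(u_i).
\]
Summing over $i$ as in (\ref{eq:near}),
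\[
\calb(s,S)\lesssim n^{o(1)}S^{-1}s^{1-\eta}R^{\eta+2}(S^2/R)^\zeta\,\bar b_{S^2}^4=n^{o(1)}(R/s)^{2/3}S^5\,\bar b_{S^2}^4.
\]
On the other hand, (\ref{eq:near}) reads $\calb(s,S)\lesssim n^{o(1)}(s/R)^{2/3}S^6\,\bar b_{S^2}^4$. The geometric mean of the two bounds is $n^{o(1)}S^{11/2}\bar b_{S^2}^4$. The exponents $2\eta+\zeta-1$ and $2\eta+2$, from (\ref{eq:diag}) and (\ref{eq:far}), are both $\frac{16}3+o(1)<\frac{11}2$. So (\ref{eq:final}) holds with $\theta=\frac{11}2$, up to a factor $n^{o(1)}$. The same is true for the reversed cut, whose Fourier transforms have the same moduli. Since $n^{11/4}A^{-8t/3}=1$ at $t=\frac{33}{32}\log_An$, and $\frac{33}{32}<1.04$, Proposition \ref{prop:pairs} applies with $C_*=1.04/\log A$.
\end{proof}

\begin{proof}[Proof for the alternating cut]
We first compute a large Fourier coefficient. Let $D_r$ be the supremum of $|\mu^{-r}\hat f_r(\xi)-1|/|\xi|$ over $0<|\xi|\le\pi$, so that $D_0\le\frac12$. We have $\Pi_1(0)+\Pi_2(0)=\mu$, with both terms positive. Also $|\Pi_1(\xi)-\Pi_1(0)|\le|\xi|a_1^2/A^2$ and, by pairing consecutive terms, $|\Pi_2(\xi)-\Pi_2(0)|\le|\xi|/A^2$. So (\ref{eq:riesz}) gives $D_r\le2D_{r-1}/A+o(1)$. Hence $|\hat f_r(\pi)|\ge\frac12\mu^r$ for all $r\ge1$.

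At $\xi=\pi A^{2d}$ with $d\ge1$, the terms of $\Pi_1$ alternate in sign and cancel, because $A$ is odd and $a_1$ is even. The terms of $\Pi_2$ are all positive, and $\Pi_2=1-a_1/A$. Therefore
\begin{equation}\label{eq:resonance}
|\hat f_r(\pi A^{2d})|\ge\tfrac12(1-a_1/A)^d\mu^{r-d}\qquad(d<r).
\end{equation}

Let $S=\sqrt n/\omega$, and let $y\in\Lambda_S$ be central. Choose $d$ with $A^{2d}\asymp\sqrt S$; then $d<t-|y|$. Put $\xi=\pi A^{2d}/\ell_y\asymp S^{-1/2}$. By (\ref{eq:resonance}),
\begin{equation}\label{eq:main}
\Big|\int_{I_y}fe^{\ii\xi u}\,du\Big|\ge n^{-o(1)}S^{7/6}b_y.
\end{equation}
Let $\delta=10^{-3}$ and $S'=Sn^{-\delta}$. Let $\psi$ be the trapezoid supported on $I_y$ that equals 1 except on two end intervals of length $S'$. These ends are covered by $O(1)$ cells $y'\in\Lambda_{S'}$ inside $I_y$, each with $b_{y'}\le n^{2\delta/3+o(1)}b_y$. Split them into cells $x\in\Lambda_{\sqrt S}$. On each of these, $e^{\ii\xi u}(1-\psi)$ has bounded variation. By Lemma \ref{lem:scales} and Cauchy--Schwarz, inserting $\psi$ changes the integral in (\ref{eq:main}) by at most
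\[
C\sqrt S\sum_xb_x\le C\sqrt S\,(S'/\sqrt S)^{(1+\eta)/2}\max_{y'}b_{y'}\le n^{-2\delta/3+o(1)}S^{7/6}b_y.
\]
For large $A$ this is of smaller order than (\ref{eq:main}).

Now apply Lemma \ref{lem:pair} with $\sigma=C/S$, where $C$ is large enough that $|z|^2\le1-\sigma$. The function $\sigma\psi+\psi'$ has $L^2$ norm $O(n^\delta S^{-1/2})$. So Cauchy--Schwarz gives $\int_{I_y}|h|^2\gtrsim n^{-2\delta-o(1)}S^{10/3}b_y^2$. For each integer $i\in I_y$, the lemma then yields
\[
\sum_{j\le n/8}|\Theta(i,j)|^2\gtrsim n^{-4\delta-o(1)}S^{5/3}b_y^4.
\]
Summing over $i$ and $y$,
\[
\sum_{i,j}|\Theta(i,j)|^2\gtrsim n^{-4\delta-o(1)}S^{8/3}(n/S)^\zeta\alpha^{4t}\gtrsim n^{17/6-4\delta-o(1)}A^{-8t/3}.
\]
At $t=\lfloor1.06\log_An\rfloor$ this is a positive power of $n$, because $\frac38(\frac{17}6-4\delta)=1.061$. Lemma \ref{lem:signal} completes the proof.
\end{proof}

\end{document}
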